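\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cl}{\overline}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Essential dimension of representations of tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a field $k$, tame over $\cl k$, and let $r_A(n)$ be the essential dimension of its representations of dimension at most $n$. Scavia proved that $cn-1\le r_A(n)\le 2n-1$ for some $c>0$. For $k$ algebraically closed we show that $r_A(n)=\floor{n/d}$, where $d$ is the least dimension in which $A$ has infinitely many modules. For $k$ perfect we compute the essential $p$-dimension up to a bounded error, for every prime $p$. We do the same for $r_A(n)$ under a prime-power condition, which always holds over $\mathbb R$. For finitely generated tame algebras over any field we prove the sharp bound $r_A(n)\le n$, and we show that $r_A(n)/n$ need not converge.
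\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $A$ be a finitely generated associative $k$-algebra. Write $r_A(n)$ for the least $m$ such that every $A_K$-module of dimension at most $n$, over any extension $K/k$, descends to a subfield of transcendence degree at most $m$ over $k$. If one may first replace $K$ by a finite extension of degree prime to $p$, one obtains the essential $p$-dimension $r_A(n;p)$.

Scavia \cite[Theorem 1.1]{Sc} showed that for a finite-dimensional algebra over an algebraically closed field, $r_A(n)$ is zero, of linear growth or of quadratic growth according as $A$ is of finite, tame or wild type. His estimate in the tame case is
\[cn-1\le r_A(n)\le 2n-1\qquad\text{for some }c>0.\]
He computed $r_A(n)$ for path algebras of tame quivers, using the classification of their representations. For general tame algebras he left open whether the limit $a_1(A)=\lim r_A(n)/n$ exists, and asked about the growth of $r_A(n)-a_1(A)n$.

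In this paper we replace the estimate by formulas. When $k$ is not algebraically closed, these involve division algebras. For an indecomposable $A_F$-module $V$, let $D_V$ be the quotient of $\End(V)$ by its radical, and let $Z_V$ be the center of $D_V$. The \emph{degree} and the \emph{endolength} of $V$ are the positive integers
\[e(V):=\sqrt{[D_V:Z_V]},\qquad \ell(V):=\dim_FV/\dim_FD_V.\]
An $A_K$-module $M$ is \emph{constant} if $M_{\cl K}$ is defined over $\cl k$. A \emph{family} is a non-constant indecomposable $A_F$-module, where $F/k$ is finitely generated of transcendence degree $1$.

For a prime $p$, let $w_p(e)$ be the largest power of $p$ dividing $e$, and put $w_0(e):=1+\sum_p(w_p(e)-1)$. For $p$ prime or zero, set
\[\theta_p(V):=\frac{w_p(e(V))}{e(V)\ell(V)},\qquad \omega_p:=\sup_V\theta_p(V),\qquad \lambda:=\min_V\ell(V),\]
where the supremum and the minimum run over all families. If $p$ is prime and a family exists, then $\omega_p$ is the reciprocal of an integer. Our main result is the following.

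\begin{thm}\label{main}
Let $k$ be a perfect field, and let $A$ be a finite-dimensional $k$-algebra such that $A_{\cl k}$ is tame.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is algebraically closed, and $d$ is the least dimension in which there are infinitely many isomorphism classes of $A$-modules, then
\[r_A(n)=\floor{n/d}\qquad\text{for every }n\ge1.\]
\item For every prime $p$,
\[r_A(n;p)=\omega_pn+O(1).\]
\item We have $\omega_0\le1/\lambda\le1/2$, and
\[\max_{p\ \mathrm{prime}}\omega_p\cdot n-O(1)\le r_A(n)\le\omega_0n+O(1).\]
\item We have
\[r_A(n)=n/\lambda+O(1)\]
if and only if some family of endolength $\lambda$ has degree $1$ or a prime power. This is always the case if the absolute Galois group of $k$ is a pro-$p$ group, for instance if $k=\mathbb R$.
\end{enumerate}
\end{thm}

We make a few comments on the statement and its proof.
\begin{enumerate}[label=(\roman*)]
\item For the path algebra of a tame quiver, (a) recovers the formula of \cite[Theorem 1.2(b)]{Sc}. No classification of the $A$-modules is used here.
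\item The slope is not determined by $A_{\cl k}$. It can exceed the slope of $A_{\cl k}$ by an arbitrarily large factor, even over a finite field; see Example \ref{twisted}.
\item The two slopes in (c) can differ only if the degree of some family has two distinct prime factors. When they differ we do not determine $a_1(A)$, nor prove that it exists. The difficulty is the one met in computing the canonical dimension of Severi--Brauer varieties of composite index \cite{CKM}.
\item The passage from a module to its residue gerbe, and then to generalized Severi--Brauer varieties, is due to Biswas, Dhillon and Hoffmann \cite{BDH}, and was adapted to algebras in \cite{Sc}. Weil transfers of these varieties were used by Karpenko and Reichstein \cite{KR} for representations of finite groups, and our lower bound rests on the incompressibility theorems of \cite{KR,Ka}. Section \ref{bounded} uses Crawley-Boevey's matrix reductions \cite{CB1,CB2}. For algebras of finite type, see Benson and Reichstein \cite{BR}.
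\end{enumerate}

The question on $a_1(A)$ was posed in \cite{Sc} for finitely generated algebras. In that generality the answer is positive over algebraically closed fields and negative in general.

\begin{thm}\label{fg}
Let $k$ be any field, and let $A$ be a finitely generated $k$-algebra such that $A_{\cl k}$ is tame.
\begin{enumerate}[label=(\alph*)]
\item We have $r_A(n)\le n$ for every $n\ge1$.
\item Theorem \ref{main}(a) holds for $A$, with $r_A(n)=0$ if there is no such $d$.
\item For suitable $k$ and $A$,
\[\liminf_{n\to\infty}r_A(n)/n=1/2,\qquad\limsup_{n\to\infty}r_A(n)/n=1.\]
\end{enumerate}
\end{thm}

The bound in (a) is attained by $k[t]$ for every $n$.

\subsection*{Notational conventions}
Modules over $A_K=A\otimes_kK$ are finite-dimensional over $K$ unless stated otherwise. As in \cite{Sc}, tame algebras are not of finite type. We write $j(R)$ for the Jacobson radical of $R$. For a finite extension $L/K$, we write $\Res_{L/K}$ for restriction of scalars of modules, and $R_{L/K}$ for Weil transfer of varieties. The variety of right ideals of reduced dimension $r$ in a central simple algebra $D$ is $\SB(r,D)$, and $\SB(D):=\SB(1,D)$. We put $r_A(n;0):=r_A(n)$.

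\section{Preliminaries on essential dimension}

For an $A_K$-module $M$, let $\ed_kM$ be the least transcendence degree over $k$ of a field of definition of $M$. Clearly $\ed_k(M\oplus N)\le\ed_kM+\ed_kN$ and $\ed_kM^{\oplus c}\le\ed_kM$.

We use the Krull--Schmidt and Noether--Deuring theorems freely. An indecomposable module over an algebraically closed field stays indecomposable under field extension. Hence a module is constant if and only if all its indecomposable summands are. We also note:
\begin{equation}\label{common}
\text{if $M_L$ and $N_L$ have a common non-zero summand, so do $M$ and $N$.}
\end{equation}
Indeed, otherwise the composites $M\to N\to M$ span a nilpotent ideal of $\End(M)$, and this property persists over $L$.

A field is \emph{$p$-special} if the degree of each of its finite extensions is a power of $p$. We call every field $0$-special. Every field $K$ has a $p$-special algebraic extension $K^{(p)}$ whose finite subextensions have degree prime to $p$. Since fields of definition may be taken finitely generated, we have
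\begin{equation}\label{special}
r_A(n;p)\le\sup\{\ed_kM:\ K\text{ is $p$-special},\ \dim_KM\le n\}.
\end{equation}

A module $M$ has a residue gerbe in the stack of $A$-modules. It is a gerbe of finite type over the \emph{residue field} $k(M)$. This field is finitely generated over $k$, is unchanged by extension of scalars, and lies in every field of definition of $M$; see \cite[\S4]{Sc} and \cite[Chapitre 11]{LMB}.

\begin{lemma}\label{parameter}
Let $\Omega/k$ be algebraically closed and let $t\in\Omega$. Let $N$ be a non-constant indecomposable $A_\Omega$-module defined over $\cl{k(t)}$. If $N$ is a summand of a module defined over $K_0\subseteq\Omega$, then $t$ is algebraic over $K_0$.
\end{lemma}

\begin{proof}
The module $N$ is defined over $\cl{K_0}$, so $k(N)\subseteq\cl{K_0}\cap\cl{k(t)}$. It is also defined over $\cl{k(N)}$, so $k(N)$ is transcendental over $k$.
\end{proof}

Tameness of $A_{\cl k}$ implies the following condition; see the proof of \cite[Proposition 5.2]{Sc}.
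\begin{enumerate}
\item[(T)] Over every algebraically closed extension of $k$, every indecomposable representation is defined over a subfield of transcendence degree at most $1$.
\end{enumerate}

A smooth complete variety $Y$ over $K$ is \emph{$p$-incompressible} if, for every finite extension $K'/K(Y)$ of degree prime to $p$, every $K$-morphism $\Spec K'\to Y$ is dominant. We will use two known results.

\begin{thm}\label{incompressible}
\begin{enumerate}[label=(\alph*)]
\item \textup{(Karpenko--Reichstein \cite{KR}.)} Let $L/K$ be a Galois extension of $p$-power degree. Let $\Delta$ be a central simple $K$-algebra of $p$-power degree such that $\Delta_L$ is a division algebra. Then $R_{L/K}\SB(\Delta_L)$ is $p$-incompressible.
\item \textup{(Karpenko \cite{Ka}.)} Let $Y,Y'$ be projective homogeneous $K$-varieties. If $Y_{K(Y')}$ and $Y'_{K(Y)}$ are $p$-incompressible, then so is $Y\times Y'$.
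\end{enumerate}
\end{thm}

Part (a) is proved in \cite{KR} for all balanced division $L$-algebras of $p$-power degree. These are the algebras whose Galois conjugates are Brauer equivalent to their tensor powers, and they include $\Delta_L$.

\section{Indecomposable representations}

In this section $A$ satisfies (T), and $p$ is a prime or zero. By multiplying $e$ by one prime at a time, one checks that
\begin{equation}\label{weights}
w_p(e)\le w_p(e')\quad\text{and}\quad w_p(e')/e'\le w_p(e)/e\le1\qquad\text{whenever }e\mid e'.
\end{equation}

Call an indecomposable $A_F$-module $V$ \emph{primary} if $Z_V/F$ is purely inseparable. Equivalently, all indecomposable summands of $V_{\cl F}$ are isomorphic. For $V$ primary and any extension $L/F$, the ring $Z_V\otimes_FL$ is local, with residue field $Z_VL$. The semisimple quotient of $\End(V_L)$ is then $D_V\otimes_{Z_V}Z_VL$. If $r$ is the index of this algebra, we obtain
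\begin{equation}\label{split}
V_L\cong U^{\oplus e(V)/r},\qquad U\text{ primary},\quad e(U)=r,\quad Z_U=Z_VL.
\end{equation}
In particular $V_{\cl F}\cong N^{\oplus e(V)}$ with $N$ indecomposable. Writing $d(V):=\dim N$, we have
\begin{equation}\label{theta}
d(V)=[Z_V:F]\,e(V)\ell(V),\qquad\theta_p(V)=[Z_V:F]\,w_p(e(V))/d(V).
\end{equation}
In \eqref{split} we have $d(U)=d(V)$, and therefore $\theta_p(U)\le\theta_p(V)$.

\begin{lemma}\label{structure}
Let $M$ be an indecomposable $A_K$-module. There exist
\begin{enumerate}[label=(\roman*)]
\item a finite separable extension $L/K$ and a primary $A_L$-module $U$ such that $M\cong\Res_{L/K}U$;
\item a subfield $F\subseteq L$, finitely generated over $k$, such that $L=KF$, and a primary $A_F$-module $V$ such that $V_L$ is a direct sum of copies of $U$.
\end{enumerate}
Moreover $\theta_p(M)\le\theta_p(V)$. If $M$ is constant then $F/k$ is finite, and otherwise $V$ is a family.
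\end{lemma}

\begin{proof}
Let $L$ be the separable closure of $K$ in $Z_M$. By Hensel's lemma it lifts to a subalgebra of $\End(M)$, which makes $M$ into an $A_L$-module $U$. As $L/K$ is separable, taking centralizers of $L$ is an exact functor on $L\otimes_KL$-modules. Thus $\End(U)$ surjects onto $D_M$, with nilpotent kernel. So $U$ is primary and $\theta_p(U)=\theta_p(M)$.

We have $M_{\cl K}=\bigoplus_\sigma U\otimes_\sigma\cl K$, where $\sigma$ runs over the $K$-embeddings $L\to\cl K$. Each term is a direct sum of copies of one indecomposable $N_\sigma$. The algebra $D_M\otimes_K\cl K$ has $[L:K]$ simple modules, so the $N_\sigma$ are pairwise non-isomorphic.

Put $F:=k(U)$. The residue gerbe of $U$ is smooth over $F$, being geometrically the classifying stack of a smooth group. It therefore has a point $U'$ over a finite separable extension $F'/F$. Then $\Res_{F'/F}U'$ becomes isomorphic to $U^{\oplus[F':F]}$ over $\cl L$, hence over $L$. Let $V$ be any of its indecomposable summands. Then $V_L$ is a direct sum of copies of $U$, so $V$ is primary and $\theta_p(U)\le\theta_p(V)$.

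If $\sigma$ and $\tau$ agree on $F$, then $N_\sigma\cong N_\tau$, so $\sigma=\tau$. Hence $L=KF$. Finally, $\sigma(F)$ lies in every field of definition of $N_\sigma$. So $F/k$ is finite if $M$ is constant, and $\trdeg_kF\le1$ in all cases by (T). If $V$ is constant, then so are all the $N_\sigma$, and so is $M$.
\end{proof}

\begin{lemma}\label{summand}
Let $W$ be an $A_F$-module, let $D\subseteq\End(W)$ be a division $F$-subalgebra of degree $e$ over its center, and let $\ell=\dim_DW$. Then every indecomposable summand $V$ of $W$ satisfies $\theta_p(V)\ge w_p(e)/(e\ell)$.
\end{lemma}

\begin{proof}
Let $c$ be the multiplicity of $V$ in $W$. The map $D\to\End(W)\to\operatorname M_c(D_V)$ makes $H:=D_V^{\oplus c}$ a $D$-$D_V$-bimodule. Put $u:=\dim_DH$. From $\dim_FW\ge c\dim_FV=\ell(V)\dim_FH$ we get $\ell\ge u\ell(V)$. The action of $D_V$ on $H$ yields an $F$-algebra homomorphism $D_V\to\operatorname M_{ue}(\cl F)$, so $e(V)$ divides $ue$. By \eqref{weights},
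\[\theta_p(V)\ge\frac{w_p(ue)}{ue\,\ell(V)}\ge\frac{w_p(e)}{e\ell}.\qedhere\]
\end{proof}

The next two lemmas deal with inseparability.

\begin{lemma}\label{underlying}
Let $k$ be perfect. An $A_F$-module $V$ is constant if and only if its underlying, possibly infinite-dimensional, $A$-module is a summand of a direct sum of copies of a finite-dimensional $A$-module $X$.
\end{lemma}

\begin{proof}
If $V$ is constant, then $V_{\cl F}\cong X\otimes_{k'}\cl F$ for an $A_{k'}$-module $X$ with $k'/k$ finite, and the condition holds.

Conversely, let $E:=\End(X)$ and $P:=\Hom_A(X,V)$. Then $P$ is a finite-dimensional $E_F$-module which is projective over $E$, and $V\cong P\otimes_{E_F}X_F$. As $k$ is perfect, $j(E_F)=j(E)_F$. Therefore
\[\Tor_1^{E_F}(P,E_F/j(E_F))=\Tor_1^E(P,E/j(E))=0.\]
So $P$ is projective over $E_F$, and $V$ is a summand of some $X_F^{\oplus c}$.
\end{proof}

\begin{lemma}\label{central}
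Let $k$ be perfect, and let $M$ be a non-constant indecomposable $A_K$-module. There is a family $V$, over a field $F$, with $Z_V=F$ and $\theta_p(V)\ge\theta_p(M)$.
\end{lemma}

\begin{proof}
We argue by induction on the dimension of the indecomposable summands of $M_{\cl K}$. This dimension is $d(V)$, where $V$ is the family given by Lemma \ref{structure}. We may assume that $Z_V\ne F$.

Choose $t\in Z_V$ such that $Z_V/k(t)$ is finite separable. As a bimodule, $D_V$ is a summand of $D_V\otimes_{k[t]}D_V$, which has a free $D_V\otimes_kD_V^{\mathrm{op}}$-resolution of length $1$. So the second Hochschild cohomology of the $k$-algebra $D_V$ vanishes, and $D_V$ lifts to a $k$-subalgebra $D\subseteq\End(V)$.

The center $Z$ of $D$ makes the $A$-module $V$ into an $A_Z$-module $W$, with $D\subseteq\End(W)$ and $\dim_DW=\ell(V)$. By Lemma \ref{underlying}, $W$ has a non-constant indecomposable summand $M'$. By Lemma \ref{summand}, $\theta_p(M')\ge\theta_p(V)$. The indecomposable summands of $W_{\cl Z}$ have dimension at most $e(V)\ell(V)<d(V)$, so the induction hypothesis applies to $M'$.
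\end{proof}

\section{Fields of definition}

In \cite{Sc}, the terms $\trdeg_kk(M)$ and $\ed_{k(M)}M$ are bounded separately. We bound their sum, one indecomposable module at a time.

\begin{prop}\label{upper}
Assume \textup{(T)}. Let $p$ be a prime or zero, let $K$ be $p$-special, and let $M$ be an indecomposable $A_K$-module. In the notation of Lemma \ref{structure},
\[\ed_kM\le\theta_p(V)\dim_KM.\]
If $e(V)=1$, then $\ed_kM\le[L:K]\trdeg_kF$.
\end{prop}

\begin{proof}
We first descend $U$. Write $Z=Z_V$, $e=e(V)$ and $r=e(U)$. Let $D_V=\bigotimes_qD_q$ be the primary decomposition over $Z$, and put $e_q=w_q(e)$ and $r_q=w_q(r)$. The $F$-variety
\[Y_q:=R_{Z/F}\SB(r_q,D_q)\]
is smooth, of dimension $[Z:F]\,r_q(e_q-r_q)\le[Z:F]\,r(e_q-1)$. It has a point over an extension $L'/F$ if and only if the index of $D_q$ over $ZL'$ divides $r_q$. Indeed, points of the smooth variety $\SB(r_q,D_q)$ lift from $ZL'$ to the local Artinian ring $Z\otimes_FL'$.

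Choose a point of $Y_q(L)$ for each prime $q\mid e$. If $p\ne0$ and $q\ne p$, we may take this point algebraic over $F$. Indeed, a separable maximal subfield of $D_q$ has the form $Z\otimes_FF'$, with $F'/F$ separable of degree $e_q$, and $F'$ embeds in the $p$-special field $L$.

Let $L_0\subseteq L$ be generated over $F$ by the coordinates of the chosen points. The index of $D_V$ over $ZL_0$ is exactly $r$. By \eqref{split}, $U$ descends to an $A_{L_0}$-module $U_0$. Since $\dim_LU=r\,d(V)$, formula \eqref{theta} gives
\[\trdeg_kL_0\le1+[Z:F]\,r(w_p(e)-1)\le[Z:F]\,r\,w_p(e)=\theta_p(V)\dim_LU.\]
If $e=1$, then $L_0=F$.

It remains to show that $\ed_kM\le[L:K]\trdeg_kL_0$. Write $L_0=k(y)$, where $y=(y_1,\dots,y_s)$. Since $L=KF$, evaluation at $y$ is a surjection $K[T_1,\dots,T_s]\to L$. Let $I$ be its kernel. As $L/K$ is separable, $I_{\cl K}$ is the ideal of the $[L:K]$ points $\sigma(y)$. So it is defined over the field $K^*$ generated over $k$ by their coordinates, and $\trdeg_kK^*\le[L:K]\trdeg_kL_0$.

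The reduced Gr\"obner basis of an ideal is unchanged by field extension. Hence $I$ is defined over $K_0:=K\cap K^*$. Thus $L_1:=K_0[y]$ is a field containing $L_0$, and $L_1\otimes_{K_0}K=L$. We conclude that $M\cong(\Res_{L_1/K_0}(U_0)_{L_1})_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}(a),(b)]
Part (a) follows from Proposition \ref{upper} with $p=0$, since $\theta_0\le1$. Note that this uses only (T).

Let $k$ be algebraically closed. There is a non-constant module of dimension $n$ if and only if the variety of $n$-dimensional $A$-modules has infinitely many orbits. Indeed, in that case some irreducible invariant subvariety has no dense orbit, and its generic point is non-constant; the converse is clear. Thus $d$ is the least dimension of a non-constant module.

Let $M$ be indecomposable. In Lemma \ref{structure} we have $e(V)=1$, by Tsen's theorem. By Proposition \ref{upper}, $\ed_kM=0$ if $M$ is constant, and otherwise
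\[\ed_kM\le[L:K]=\dim_KM/d(V)\le\dim_KM/d.\]
Summing over indecomposable summands, we get $r_A(n)\le\floor{n/d}$.

A non-constant module $N$ of dimension $d$ over an algebraically closed field is indecomposable. By (T) we may take the field to be $\cl{k(t)}$. Embed it in $\cl{k(t_1,\dots,t_m)}$ by $t\mapsto t_i$, for $i=1,\dots,m$, and form the direct sum of the $m$ resulting modules. Lemma \ref{parameter} gives $r_A(md)\ge m$.
\end{proof}

\section{Modules of bounded endolength}\label{bounded}

Over a field which is not algebraically closed, constant modules also contribute to $r_A(n)$. The next proposition will show that they do not affect the slope. Its proof follows the pattern of Crawley-Boevey's construction of generic modules \cite[\S9]{CB1}, but we need to keep track of the division algebra and of the dimension. Throughout this section $k$ is perfect.

\begin{prop}\label{deform}
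Let $A$ be finite-dimensional and satisfy \textup{(T)}, and let $b\ge1$. With finitely many exceptions up to isomorphism, every indecomposable $A$-module $X$ with $\ell(X)\le b$ has the following property. There exist a purely transcendental extension $F/k$ and a non-constant $A_F$-module $W$ such that $\dim_FW\le\dim_kX$ and $D_X\otimes_kF$ embeds in $\End(W)$.
\end{prop}

We recall the formalism of \cite{CB2}. A \emph{lift pair} $\xi$ consists of a finite-dimensional $k$-algebra $\Lambda$ and an exact sequence of finite-dimensional $\Lambda$-bimodules
\[0\to B\to E\xrightarrow{\pi}\Lambda\to0.\]
A \emph{representation} of $\xi$ over $K$ is a pair $(P,s)$, where $P$ is a finitely generated projective $\Lambda_K$-module and $s:P\to E\otimes_\Lambda P$ is a $\Lambda_K$-linear section of $\pi\otimes1$. Morphisms are the module maps commuting with the sections. The sections on a given $P$ form an affine space under $\Hom_{\Lambda_K}(P,B\otimes P)$.

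Representations form a Krull--Schmidt category, and Hom commutes with field extension. So $D_X$, constancy and condition (T) make sense. The \emph{size} of an indecomposable representation $X=(P,s)$ over $k$ is the positive integer
\[|X|:=\dim_k(P/j(\Lambda)P)/\dim_kD_X.\]

\begin{defin}
We say that $X$ \emph{moves} if there exist a subalgebra $D\subseteq\End(X)$ lifting $D_X$, and a $k$-subspace $\Psi\subseteq\Hom_\Lambda(P,B\otimes P)$ consisting of $D$-linear maps, such that $(P_{k(\Psi)},s+\psi)$ is non-constant, where $\psi$ is the generic point of $\Psi$.
\end{defin}

The reduction of lift pairs is as follows. Let $B'\subseteq B$ be a sub-bimodule, and let $\cl\xi$ be the lift pair obtained by factoring out $B'$. Every representation $X$ of $\xi$ induces a representation $\cl X$ of $\cl\xi$, and every representation of $\cl\xi$ arises in this way.

Let $Y=(Q,t)$ be a representation of $\cl\xi$ over $k$, and put $\Lambda':=\End(Y)^{\mathrm{op}}$. Let $E'\subseteq\Hom_\Lambda(Q,E\otimes Q)$ consist of the maps whose reduction modulo $B'$ is $tf$ for some $f\in\End(Y)$. Sending such a map to $f$ gives a lift pair
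\[\xi':\qquad0\to\Hom_\Lambda(Q,B'\otimes Q)\to E'\to\Lambda'\to0.\]
By adjunction, a section for $\xi'$ on $P'$ is the same as a section for $\xi$ on $Q\otimes_{\Lambda'}P'$ lifting $t\otimes1$. This identifies the representations of $\xi'$ over $K$ with the full subcategory of those $X$ for which $\cl X$ is a summand of some $Y_K^{\oplus c}$.

The identification respects field extensions and the affine structure on sections. It follows that (T) passes from $\xi$ to $\cl\xi$ and to $\xi'$. It also follows that a representation of $\xi'$ which moves gives a representation of $\xi$ which moves.

We need two facts on quivers; see \cite{CB3} for background. A representation is \emph{rigid} if it has no self-extensions, that is, if its orbit is dense. Let $H$ be the tensor algebra of a finite-dimensional bimodule over a finite-dimensional semisimple $k$-algebra $S$. Then $H_{\cl k}$ is Morita equivalent to the path algebra of a quiver $\Gamma$. We call an indecomposable $H$-module \emph{discrete} if its indecomposable summands over $\cl k$, which are conjugate, are rigid.

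\begin{lemma}\label{quiver}
Assume that every component of $\Gamma$ is Dynkin or extended Dynkin.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha$ is the dimension vector of a non-zero direct sum of non-rigid indecomposable representations of $\Gamma$, then there is no dense orbit in dimension $\alpha$.
\item There are finitely many discrete $H$-modules of any given endolength. Those of endolength $1$ are simple $S$-modules on which the bimodule acts by zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\Gamma$ is connected and extended Dynkin, with null root $\delta$. A non-rigid indecomposable lies in a tube, and its regular length is at least the rank of the tube. Hence $\alpha-\delta$ is the dimension vector of a regular representation $R'$, and $\langle\delta,\alpha\rangle=0$.

Let $G_x$ be the homogeneous simple regular representations, omitting those whose tubes meet $R'$. The condition $\Hom(G_x,R)\ne0$ on a representation $R$ of dimension $\alpha$ is the vanishing of a determinant. It holds for $G_x\oplus R'$, and fails for $G_y\oplus R'$ when $y\ne x$. We get infinitely many distinct invariant hypersurfaces, and these cannot all lie in the complement of a dense orbit.

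(b) Let $k'/k$ be a finite Galois extension splitting $S$. Rigid indecomposable representations of $\Gamma$ are defined over the prime field, by theorems of Kac and Schofield; see \cite[Proposition 7.1]{Sc}. By \eqref{common}, a discrete module $Y$ is thus a summand of $\Res_{k'/k}N$ with $N$ absolutely indecomposable. So $Y_{\cl k}$ has at most $[k':k]$ indecomposable summands, and $\dim_kD_Y\le[k':k]^2$. This bounds $\dim_kY$ in terms of $\ell(Y)$. Since a rigid representation is determined by its dimension vector, finiteness follows.

If $\ell(Y)=1$, then $Y$ equals its socle, so it is simple. The summands of $Y_{\cl k}$ are then simple and rigid. Their orbits are closed and dense, hence contain $0$.
\end{proof}

\begin{lemma}\label{moves}
If $\xi$ satisfies \textup{(T)}, then for every integer $b$ only finitely many indecomposable representations of size at most $b$ fail to move.
\end{lemma}

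\begin{proof}
We use induction on $b$, and for fixed $b$ on $\dim_kB$. The cases $b=0$ and $B=0$ are clear. Let $B'\subset B$ be a maximal sub-bimodule, and put $\cl B=B/B'$. Write $\Lambda=S\oplus J$, with $J=j(\Lambda)$ and $S$ a separable subalgebra. Then $J\cl B=\cl BJ=0$.

Choose $\epsilon\in E/B'$ lifting $1$ and commuting with $S$. The derivation $\partial(a)=a\epsilon-\epsilon a$ maps $J$ onto a sub-bimodule of $\cl B$, so there are two cases. In each case we find a finite list containing every indecomposable summand of $\cl X$, for every $X$ of size at most $b$ which does not move.

Given such an $X=(P,s)$, fix a lift $D\subseteq\End(X)$ of $D_X$. Write $\cl X\cong\bigoplus Y_i^{\oplus m_i}$, where $m_i\ge1$ and the $Y_i$ are indecomposable and pairwise non-isomorphic. Since $D$ acts on $D_{Y_i}^{\oplus m_i}$, the numbers $u_i:=m_i\dim_kD_{Y_i}/\dim_kD$ are positive integers. We have
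\begin{equation}\label{size}
|X|=\sum u_i|Y_i|.
\end{equation}

\emph{Case 1: $\partial(J)=\cl B$.} Write $P=\Lambda\otimes_S\cl P$, and let $s_0$ be the section for $\cl\xi$ given by $v\mapsto\epsilon\otimes v$ on $\cl P$. Every section for $\cl\xi$ has the form $s_0+(\partial\otimes1)\nu$ for an $S$-linear map $\nu:\cl P\to J\otimes_S\cl P$, and the automorphism $1+\nu$ carries it to $s_0$. So a representation of $\cl\xi$ is determined by its underlying module. Our list consists of the indecomposable projective $\Lambda$-modules.

\emph{Case 2: $\partial=0$.} Now a section for $\cl\xi$ amounts to an $S$-linear map $P/JP\to\cl B\otimes_SP/JP$. This is a module structure on $P/JP$ over the tensor algebra $H$ of the dual of $\cl B$. The resulting functor to $H$-modules is full and essentially surjective, with nilpotent kernel, over every field. It matches indecomposable objects, and takes size to endolength.

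Hence $H$ satisfies (T), and so $r_{\cl k\Gamma}(n)\le n$ by Proposition \ref{upper}. By \cite[Theorem 1.2(c)]{Sc}, $\Gamma$ has no wild component, and Lemma \ref{quiver} applies.

Let $R$ be the $H$-module corresponding to $\cl X$. By the Wedderburn--Malcev theorem, $D$ lies in a semisimple complement to the radical of $\End(R)$. So there is a $D$-stable decomposition $R=R_1\oplus R_2$ in which all indecomposable summands of $R_2$ are discrete, and none of those of $R_1$ is.

Suppose that $R_1\ne0$. Let $\cl\Psi$ be the space of $S$-linear and $D$-linear maps $R_1\to\cl B\otimes_SR_1$, extended by zero on $R_2$. Over $\cl k$ it is a product of representation spaces of $\Gamma$, one for each simple factor of $D_{\cl k}$. Their dimension vectors are as in Lemma \ref{quiver}(a). Hence adding the generic point of $\cl\Psi$ to the structure map of $R$ gives a non-constant module. Since $D$ is separable, $\cl\Psi$ lifts to a space $\Psi$ of $D$-linear maps $P\to B\otimes P$. Thus $X$ moves, a contradiction.

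Therefore all the $Y_i$ are discrete, and $|Y_i|\le b$ by \eqref{size}. Lemma \ref{quiver}(b) provides the finite list.

\smallskip
In both cases we may now fix the set $\{Y_i\}$. Form $\xi'$ using $Y=\bigoplus Y_i=(Q,t)$. Then $X$ corresponds to a representation $X'$ of $\xi'$ which does not move, and $|X'|=\sum u_i\le b$.

If some $|Y_i|>1$, then $|X'|\le b-1$ by \eqref{size}. Otherwise $Q$ is a direct sum of pairwise non-isomorphic indecomposable projective modules. This is clear in Case 1, and follows from Lemma \ref{quiver}(b) in Case 2. Then $Q$ is a summand of $\Lambda$, so
\[\dim_k\Hom_\Lambda(Q,B'\otimes Q)\le\dim_kB'<\dim_kB.\]
Either way, the induction hypothesis leaves finitely many possibilities for $X'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Take $\Lambda=A\times A$ and $E=\Lambda\oplus B$, where $B=j(A)$, the first factor acting on the left and the second on the right. A representation over $K$ is a map $P_1\to j(A_K)P_0$, with $P_0$ and $P_1$ projective. It is the direct sum of the minimal presentation of its cokernel and a map $P\to0$. So this lift pair satisfies (T), and a representation is constant if and only if its cokernel is.

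The minimal presentation $s$ of $X$ is indecomposable, has division algebra $D_X$, and has size at most $(1+\dim_kA)\ell(X)$. By Lemma \ref{moves} it moves, with finitely many exceptions. When it does, let $F=k(\Psi)$ and let $W$ be the cokernel of $s+\psi$. The rank of $s+\psi$ is at least that of its specialization $s$, so $\dim_FW\le\dim_kX$.
\end{proof}

\section{Lower bounds}

\begin{prop}\label{lower}
Let $k$ be perfect, let $p$ be a prime, and let $V$ be a family over $F$ with $Z_V=F$. Then $r_A(n;p)\ge\theta_p(V)n-O(1)$.
\end{prop}

\begin{proof}
Put $e=e(V)$, $w=w_p(e)$ and $d=d(V)$, so that $\theta_p(V)=w/d$. Let $k':=F^{(p)}$. The algebra $D_V\otimes_Fk'$ is Brauer equivalent to a division algebra $\Delta$ of degree $w$. Fix a finite Galois extension $E/k'$ splitting $\Delta$. Its group $G$ is a $p$-group. Since $r_A(n;p)$ is non-decreasing in $n$, it suffices to prove that
\[r_A(md;p)\ge mw\qquad\text{for }m=h|G|,\ h\ge1.\]

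\emph{Step 1: the fields.} Choose $t\in F$ with $F/k(t)$ finite separable. By Hensel's lemma, $t\mapsto t+x$ extends to a $k$-embedding $\iota:F\to k'[[x]]$ which reduces modulo $x$ to the inclusion $F\subseteq k'$. An Azumaya algebra over $k'[[x]]$ is determined by its special fiber. Hence $D_V\otimes_\iota k'[[x]]$ is Brauer equivalent to $\Delta\otimes_{k'}k'[[x]]$.

Let $O$ be the power series ring over $k'$ in $m$ variables $x_{i,\gamma}$, where $1\le i\le h$ and $\gamma\in G$. The group $G^h$ acts on $O$, its $i$-th factor permuting the $x_{i,\gamma}$ by left translation. Let $K\subseteq\operatorname{Frac}O$ be the fixed field of $G^h$, and let $L_i$ be the fixed field of the product of all factors but the $i$-th. Then $L_i/K$ is Galois with group $G$. We regard $L_i$ as an extension of $F$, via $\iota$ and $x\mapsto x_{i,1}$. Put
\[Y_i:=R_{L_i/K}\SB(\Delta_{L_i}),\qquad Y:=Y_1\times\dots\times Y_h.\]
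These varieties are projective homogeneous, and $\dim Y=m(w-1)$.

\emph{Step 2: $Y$ is $p$-incompressible.} By Theorem \ref{incompressible}(b) and induction on the number of factors, it suffices that each $Y_i$ be $p$-incompressible over the function field of the product of the others. By symmetry and Theorem \ref{incompressible}(a), it suffices that $\Delta$ remain a division algebra over $L_1(Y')$, where $Y'=Y_2\times\dots\times Y_h$.

Let $O'$ be obtained from $O$ by inverting $x_{i,\gamma}-x_{i,\gamma'}$ for all $i\ge2$ and $\gamma\ne\gamma'$. The product $G'$ of the last $h-1$ factors of $G^h$ acts freely on $\Spec O'$. So $O'$ is a Galois extension of the regular ring $C:=(O')^{G'}$, whose fraction field is $L_1$. For $i\ge2$, let $C_i\subseteq O'$ be the $G$-Galois extension of $C$ corresponding to the $i$-th factor. The scheme
\[\mathcal Y:=\prod_{i\ge2}R_{C_i/C}\SB(\Delta\otimes_{k'}C_i)\]
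is smooth over $C$, hence regular, and has function field $L_1(Y')$.

Let $z$ be a primitive element of $E/k'$. Send $x_{1,\gamma}$ to $0$, and for $i\ge2$ send $x_{i,\gamma}$ to $\gamma(z)u$, with $\gamma(z)$ in the tensor factor indexed by $i$. This defines a $G'$-equivariant homomorphism $O'\to E^{\otimes(h-1)}((u))$. It restricts to a map $C\to k'((u))$, along which each $C_i$ pulls back to $E((u))$. Since $E$ splits $\Delta$, the scheme $\mathcal Y$ has a $k'((u))$-point.

By regularity there is a $k'$-place from $L_1(Y')$ to $k'((u))$. For $0<r<w$, the complete variety $\SB(r,\Delta)$ has no point over $k'((u))$. So it has none over $L_1(Y')$, as required.

\emph{Step 3: the module.} Let $K':=K(Y)$. The field $L_iK'=L_i\otimes_KK'$ splits $\Delta$, so it splits $D_V$. By \eqref{split}, $V_{L_iK'}\cong U_i^{\oplus e}$ with $\dim U_i=d$. The module
\[M:=\bigoplus_i\Res_{L_iK'/K'}U_i\]
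has dimension $md$. Over $\cl{K'}$ it is a direct sum of $m$ non-constant indecomposable modules $N_{i,\gamma}$, where $N_{i,\gamma}$ is defined over $\cl{k(t+x_{i,\gamma})}$. The elements $t+x_{i,\gamma}$ are algebraically independent over $k$. So the $N_{i,\gamma}$ are pairwise non-isomorphic, by Lemma \ref{parameter}.

Let $K''/K'$ be finite of degree prime to $p$, and suppose that $M_{K''}$ is defined over $K_0$. Put $K_1:=KK_0\subseteq K''$. The elements $t+x_{i,\gamma}$ are algebraic over $K$, and also over $K_0$ by Lemma \ref{parameter}. Therefore
\begin{equation}\label{add}
\trdeg_kK_0\ge m+\trdeg_KK_1.
\end{equation}

Let $M_1$ be the descent of $M_{K''}$ to $K_1$. As $[K'':K']$ is prime to $p$, the ring $L_i\otimes_KK_1=L_iK_1$ is a field. Write $V_{L_iK_1}\cong U^{\oplus e/r}$ as in \eqref{split}. Over $\cl{K'}$ the module $U$ becomes $N_{i,1}^{\oplus r}$. By \eqref{common}, $U$ is a summand of $(M_1)_{L_iK_1}$. But $N_{i,1}$ occurs only once in $M_{\cl{K'}}$, so $r=1$.

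Thus every $L_iK_1$ splits $\Delta$, that is, $Y(K_1)\ne\emptyset$. By Step 2, $\trdeg_KK_1\ge m(w-1)$. Now \eqref{add} gives $\trdeg_kK_0\ge mw$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By the second Brauer--Thrall theorem \cite{Ba,Bo}, $A_{\cl k}$ has infinitely many non-isomorphic modules of some dimension. So non-constant modules exist. By Lemma \ref{structure} families exist, and $\omega_p>0$. Part (a) is contained in Theorem \ref{fg}(b).

Let $p$ be a prime or zero. We show that
\begin{equation}\label{final}
r_A(n;p)\le\omega_pn+O(1).
\end{equation}
Call an indecomposable $A$-module $X$ \emph{bad} if $\theta_p(X)>\omega_p$. A bad module has $\ell(X)<1/\omega_p$. It cannot have the property in Proposition \ref{deform}. Otherwise Lemmas \ref{summand} and \ref{structure}, applied to a non-constant indecomposable summand of $W$, would give a family $V$ with $\theta_p(V)\ge\theta_p(X)$. Hence there are finitely many bad modules. Let $X_0$ be their direct sum.

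Let $K$ be $p$-special, let $M$ be an indecomposable $A_K$-module, and let $V$ be as in Lemma \ref{structure}. If $\theta_p(V)\le\omega_p$, then $\ed_kM\le\omega_p\dim_KM$ by Proposition \ref{upper}. Otherwise $V$ is not a family, so $F/k$ is finite and $D_V$ lifts to $\End(V)$. By Lemma \ref{summand}, all indecomposable summands of $\Res_{F/k}V$ are bad. By \eqref{common}, $M$ is a summand of $(X_0)_K$.

The pairwise non-isomorphic modules $M$ of this second kind have total dimension at most $\dim_kX_0$. By Theorem \ref{fg}(a), they are all defined over one subfield of transcendence degree at most $\dim_kX_0$. So every $A_K$-module of dimension at most $n$ has essential dimension at most $\omega_pn+\dim_kX_0$. With \eqref{special}, this proves \eqref{final}.

If $p$ is prime, the supremum $\omega_p$ is attained. By Lemma \ref{central}, it is attained by a family with $Z_V=F$. Proposition \ref{lower} and \eqref{final} give (b). The bounds on $r_A(n)$ in (c) follow, since $r_A(n)\ge r_A(n;p)$. We have $\omega_0\le1/\lambda$ by \eqref{weights}. An indecomposable module of endolength $1$ is simple, and so it is constant, because $A$ is finite-dimensional. Thus $\lambda\ge2$.

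If a family of endolength $\lambda$ has degree a power of $p$, then $\omega_p=1/\lambda$, and (c) gives $r_A(n)=n/\lambda+O(1)$. On the other hand, if $e$ is divisible by distinct primes $q$ and $q'$, then $w_0(e)/e\le(q+q'-1)/(qq')\le2/3$. So if there is no such family,
\[\omega_0\le\max\Big\{\frac2{3\lambda},\frac1{\lambda+1}\Big\}<\frac1\lambda.\]
Finally, for every family $V$, the field $Z_V\cl k$ splits $D_V$ by Tsen's theorem. If $\operatorname{Gal}(\cl k/k)$ is a pro-$p$ group, it follows that $e(V)$ is a power of $p$. This proves (d).\qed

\section{Examples}

\begin{example}\label{twisted}
Let $k$ be perfect, and let $q$ be a prime power. Let $k'/k$ be a cyclic extension of degree $q$, with generator $\sigma$. Let $A$ be the $k$-algebra whose modules are pairs of $k'$-vector spaces, with one linear map and one $\sigma$-semilinear map from the first to the second. Then $A_{\cl k}$ is the path algebra of a quiver of type $\widetilde A_{2q-1}$.

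The skew function field $D=k'(t;\sigma)$ has degree $q$ over its center $k(t^q)$. The pair $(D,D)$, with the identity and left multiplication by $t$, is a family of endolength $2$ and degree $q$. Therefore
\[r_A(n)=\frac n2+O(1),\qquad r_{A_{\cl k}}(n)=\floor{\frac n{2q}}.\]
The same formulas hold for the tensor product of the Kronecker algebra with a central division $k$-algebra $\Delta$ of degree $q$, using $D=\Delta\otimes_kk(t)$.
\end{example}

\begin{example}
Let $k$ be any field of characteristic $2$. Let $G$ be a non-cyclic dihedral, semidihedral or generalized quaternion $2$-group. Then $\cl kG$ is tame \cite{BD}, and $d=2$ because $G$ surjects onto $(\mathbb Z/2)^2$. Over any extension of $k$, the only indecomposable module of endolength $1$ is the trivial one. So Proposition \ref{upper} gives $\ed_kM\le\frac12\dim M$ for every $M$. Since $r_{kG}\ge r_{\cl kG}$, we get $r_{kG}(n)=\floor{n/2}$ for all $n$. A linear lower bound was first proved by Pevtsova and Reichstein \cite[Appendix]{KR}.
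\end{example}

\begin{proof}[Proof of Theorem \ref{fg}(c)]
Let $N\ge2$ be a power of $2$. Let $R_N$ be the $\mathbb C$-algebra with invertible generators $u$ and $x_a$, for $a\in\mathbb Z/N$, and relations
\[x_ax_b=-x_bx_a\quad(a\ne b),\qquad ux_au^{-1}=x_{a+1}.\]
It is an iterated skew Laurent polynomial ring, so $R_N\otimes_{\mathbb C}\Omega$ is a domain for every field $\Omega\supseteq\mathbb C$. It has rank $2^NN^2$ over the central subring $\mathbb C[x_a^{\pm2}]^{\mathbb Z/N}[u^{\pm N}]$. Its central localization $Q_N$ is therefore a division algebra whose degree is a power of $2$. Pairwise anticommuting invertible matrices are linearly independent in characteristic zero, so this degree is at least $\sqrt N$.

Choose $N_1<N_2<\cdots$ such that the degrees $e_i$ of the $Q_{N_i}$ satisfy $e_{i+1}>i\sum_{h\le i}e_h^2$. Let $Z_i$ be the center of $Q_{N_i}$, and let $k$ be the fraction field of the tensor product over $\mathbb C$ of all the $Z_i$. The algebra $D_i:=Q_{N_i}\otimes_{Z_i}k$ is a central localization of a domain $R_{N_i}\otimes_{\mathbb C}\Omega$. So it is a central division $k$-algebra of degree $e_i$, generated by $x_0^{\pm1}$ and $u^{\pm1}$.

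Let $B\subseteq\prod_iD_i$ be the $k$-subalgebra generated by the diagonal elements $x_0^{\pm1}$ and $u^{\pm1}$. Let $I_s$ and $J_s$ be the kernels of the projections of $B$ to $\prod_{i\le s}D_i$ and $\prod_{i>s}D_i$. Then $I_sJ_s=0$. By the Chinese remainder theorem, $B/I_s=\prod_{i\le s}D_i$.

The algebra $B/J_s$ contains $N_{s+1}$ pairwise anticommuting units. If $M$ is a $B_K$-module with $(\dim M)^2<N_{s+1}$, it follows that $M/J_sM=0$, and hence $I_sM=0$. Thus every $B_K$-module is a direct sum of simple modules over the algebras $(D_i)_K$.

Put $A:=B\times\operatorname M_2(k[t])$. Then $A_{\cl k}$ is tame. By Morita equivalence, $r_{\operatorname M_2(k[t])}(n)=r_{k[t]}(\floor{n/2})=\floor{n/2}$. Hence $\floor{n/2}\le r_A(n)\le n$ for all $n$.

The algebra $(D_i)_K$ has a module of dimension $e_i$ exactly when $K$ splits $D_i$. Theorem \ref{incompressible}(a), applied to the trivial extension, gives
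\[r_A(e_i)\ge e_i-1.\]
On the other hand, a $B_K$-module of dimension less than $e_{i+1}$ involves only $D_1,\dots,D_i$. The simple $(D_h)_K$-module has dimension at most $e_h^2$, so its essential dimension is at most $e_h^2$. Therefore
\[r_A(e_{i+1}-1)\le\frac{e_{i+1}}2+\sum_{h\le i}e_h^2\le\Big(\frac12+\frac1i\Big)e_{i+1}.\]
So the upper and lower limits of $r_A(n)/n$ are $1$ and $1/2$.
\end{proof}

\end{document}
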